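\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage[linktocpage]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\ba}{\mathbf a}
\newcommand{\bff}{\mathbf f}
\newcommand{\br}{\mathbf r}
\newcommand{\bU}{\mathbf U}
\newcommand{\A}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
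\newcommand{\cY}{\mathcal Y}
\newcommand{\fd}{\mathfrak d}
\newcommand{\nn}[1]{[\![#1]\!]}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ai}{Ai}

\begin{document}

\title[Steady boundary layers in ducts]{Steady boundary layers in three-dimensional ducts without symmetry: well-posedness and the high Reynolds number limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Steady flow at high Reynolds number in a long duct is modelled by the parabolized Navier--Stokes equations, also called the boundary-region equations. We study this three-dimensional system of Prandtl type, with the no-slip condition, in a straight duct of arbitrary smooth simply connected cross-section. Assuming that the axial inflow velocity is positive and has positive wall shear, we prove local existence, uniqueness and smoothing for Sobolev data. No symmetry, monotonicity or smallness of the secondary flow is required. We also prove that, on any interval before separation, every sufficiently regular solution is approximated by exact steady Navier--Stokes flows, with an error in $L^\infty$ of the order of the inverse square of the Reynolds number.
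\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main Results}

A classical question about laminar flow is how a fluid that enters a long duct at high Reynolds number develops downstream. Let $D\subset\R^2$ be a bounded, simply connected domain with smooth boundary. We consider the steady Navier--Stokes equations
\begin{equation}\label{NS}
\begin{cases}
(\bU^\ep\cdot\nabla_{X,x'})\bU^\ep+\nabla_{X,x'}P^\ep=\ep\Delta_{X,x'}\bU^\ep,\qquad \nabla_{X,x'}\cdot\bU^\ep=0,\\
\bU^\ep|_{x'\in\p D}=0,
\end{cases}
\end{equation}
in $\{0<X<L/\ep,\ x'\in D\}$, where $1/\ep$ is the Reynolds number. The layers created at the wall fill the cross-section after a distance of order $1/\ep$. We therefore set
\[
x=\ep X,\qquad \bU^\ep=(u,\ep V)(x,x'),\qquad P^\ep=p(x,x').
\]
Here $u$ is the axial velocity and $V\in\R^2$ is the secondary flow. From now on $\nabla$, $\dv$ and $\Delta$ act on $x'$ only. For $\bu=(u,V)$ put
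\[
B(\bu,\bu')=(u\p_x+V\cdot\nabla)\bu'.
\]
Then \eqref{NS} is the case $\bff=0$ of
\begin{equation}\label{NSe}
\begin{cases}
B(\bu,\bu)-\Delta\bu-\ep^2\p_x^2\bu+(\p_xp,\nabla q)=\bff,\\
\p_xu+\dv V=0,\qquad \nabla p=\ep^2\nabla q,\qquad \bu|_{\p D}=0.
\end{cases}
\end{equation}
Setting $\ep=0$, we arrive at the following problem in $(0,L)\times D$:
\begin{equation}\label{BL}
\begin{cases}
u\p_xu+V\cdot\nabla u+p'(x)=\Delta u,\\
u\p_xV+V\cdot\nabla V+\nabla q=\Delta V,\\
\p_xu+\dv V=0,\\
(u,V)|_{\p D}=0,\qquad (u,V)|_{x=0}=(u_0,V_0).
\end{cases}
\end{equation}
Both the axial pressure $p(x)$ and the cross-flow pressure $q(x,x')$ are unknown. The variable $x$ plays the role of time, but the coefficient of $\p_x$ vanishes at the wall, and the constraint ties $V$ to an $x$-derivative of $u$. Our purpose is to show that \eqref{BL} is well-posed and that it describes \eqref{NS}.

Fix $d\in C^\infty(\overline D)$, positive in $D$ and equal to the distance to $\p D$ near $\p D$. We call a function $u$ \emph{attached} if it vanishes on $\p D$ and $u\ge cd$ for some $c>0$. We use the conormal operators
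\[
Z_0=1,\qquad Z_1=\nabla^\perp d\cdot\nabla,\qquad Z_2=d\,\p_{x_1'},\qquad Z_3=d\,\p_{x_2'},
\]
and the space $\cP=H^1(0,L;L^2(D))\cap L^2(0,L;H^2(D))$. The main results are the following.

\begin{thm}\label{T1}
Let $(u_0,V_0)\in H^6(D)$, with $u_0$ attached. Assume that, for some constant $\pi_0$,
\begin{equation}\label{comp}
V_0|_{\p D}=0,\qquad \dv V_0|_{\p D}=0,\qquad \Delta u_0+u_0\dv V_0-V_0\cdot\nabla u_0=\pi_0\quad\text{in }D.
\end{equation}
Then there are $L>0$ and a solution of \eqref{BL} such that $u$ is attached and
\begin{equation}\label{class}
u\in L^2(0,L;H^4(D)),\qquad \p_xu,\ Z_0V,\dots,Z_3V\in\cP.
\end{equation}
The velocity is unique in this class and belongs to $C^\infty((0,L]\times\overline D)$. The length $L$ is locally uniform in the data, and the map $(u_0,V_0)\mapsto(\p_xu,Z_iV)$ is locally Lipschitz from $H^6(D)$ to $\cP$.
\end{thm}

\begin{thm}\label{T2}
Let $L>0$ be arbitrary, and let $\bar\bu=(\bar u,\bar V)\in H^6((0,L)\times D)$ be the velocity of a solution of \eqref{BL}, with $\bar u$ attached. There are $\ep_0,C>0$ such that, whenever $0<\ep\le\ep_0$ and $\|\bff\|_{H^2((0,L)\times D)}\le\ep_0$, the system \eqref{NSe} has a strong solution in $(0,L)\times D$ satisfying
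\begin{equation}\label{rate}
\|u-\bar u\|_{L^\infty}+\|\nabla(u-\bar u)\|_{L^\infty}+\|V-\bar V\|_{L^\infty}\le C\big(\ep^2+\|\bff\|_{H^2}\big).
\end{equation}
\end{thm}

Theorem \ref{T2} applies to the solutions of Theorem \ref{T1} on every interval $[x_0,L]$ with $x_0>0$. For $\bff=0$ it gives exact solutions of \eqref{NS}, and \eqref{rate} includes the convergence of the axial wall shear.

\begin{rem}
The conditions \eqref{comp} are necessary: they are the no-slip condition and the first and third equations of \eqref{BL} at $x=0$. The last one reads
\[
\dv(V_0/u_0)=(\pi_0-\Delta u_0)/u_0^2.
\]
Suppose that $u_0$ and this right-hand side are smooth, and that the latter has mean zero. We may then take $V_0=u_0(\nabla\Phi+\nabla^\perp\Psi)$, where $\Phi$ solves a homogeneous Neumann problem and $\Psi$ is \emph{any} smooth function vanishing on $\p D$. In particular, the secondary flow may be arbitrarily large.
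\end{rem}

\begin{rem}
In Theorem \ref{T2} the no-slip condition holds exactly. The values on the two end sections are not prescribed; they come from the construction and obey \eqref{rate}. The admissible size of the force in \eqref{NSe} does not depend on $\ep$. The connectedness of $\p D$ is used in Lemma \ref{Lineq}(i) and in Subsection \ref{Sclose}.
\end{rem}

Let us recall some related work. For the steady Prandtl equation in two dimensions, existence and uniqueness for attached data go back to Oleinik, who used the von Mises transformation and the maximum principle, cf. \cite{OS}. Higher regularity was obtained by Guo and Iyer \cite{GI1}, and separation was described by Dalibard and Masmoudi \cite{DM}. The steady Prandtl expansion was justified over a moving plate by Guo and Nguyen \cite{GN}. At a wall at rest, it was justified by G\'erard-Varet and Maekawa \cite{GM}, Guo and Iyer \cite{GI2}, Gao and Zhang \cite{GZ}, and, globally in $x$ near the Blasius profile, by Iyer and Masmoudi \cite{IM}.

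In three dimensions the secondary flow destroys the scalar structure on which these results rest, and the well-posedness of three-dimensional boundary layer equations is among the open problems listed in \cite{OS}. Shen, Wang and Yang \cite{SWY} solved the steady three-dimensional Prandtl system for small perturbations of two-dimensional profiles. For the steady Navier--Stokes equations in a circular pipe, Wang and Xie \cite{WX} proved that Hagen--Poiseuille flow is structurally stable under axisymmetric perturbations, uniformly in the flux. The result closest to Theorem \ref{T2} is due to Guo, Li, Ma and Zhang \cite{GLMZ}, who justified the Prandtl expansion for axisymmetric flows with swirl in a short circular cylinder. The last two works use the stream function provided by the symmetry.

The system \eqref{BL} is the form that boundary layer theory takes when the two transverse scales are comparable. It differs from the Prandtl system of \cite{SWY}, about which we make no claim, in that it keeps the diffusion along the wall and has an unknown pressure $q$. It underlies the marching methods for duct flow of Patankar and Spalding \cite{PS} and Briley \cite{Br}. With a centrifugal term, it appears in the work of Smith \cite{S1} on entry flow and of Hall \cite{Ha} on G\"ortler vortices. To our knowledge, neither the well-posedness of \eqref{BL} nor its derivation from \eqref{NS} had been proved without symmetry.

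Both theorems follow from one estimate for the linearized problem, which is uniform in $\ep$ and loses no derivative. Near the wall, we add the $x$-derivative of the axial equation to the tangential derivative of the tangential equation. The convection terms then combine into
\[
-\p_x(U\p_yv-v\p_yU)=-\p_x\big(U^2\p_y(v/U)\big),
\]
where $U$ is the background profile and $v$ is the normal velocity. The positivity of the viscous terms in the variable $v/U$ is the quotient estimate of Guo and Iyer \cite{GI1,GI2}. Cancellations of this form, with the vorticity or the tangential magnetic field as denominator, are used for unsteady layers in \cite{AWXY,MW,LXY}. In a duct the quotient controls only high frequencies along the wall, because the wall shear $s$ varies around $\p D$ and the pressure is nonlocal. We show that the remaining part of the pressure is governed by two limit equations: a degenerate elliptic equation in $D$, and an equation on $\p D$ with coefficient $s^{-3/2}$. Neither has a nontrivial solution. Wall pressure equations of the latter type occur in the formal analyses of Smith \cite{S2} and of Hall and Smith \cite{HS}.

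Section 2 collects notation and some inequalities. Section 3 proves the a priori estimate around a parallel flow, and Section 4 extends it to a general background. Theorem \ref{T1} is proved in Section 5 and Theorem \ref{T2} in Section 6. The inequalities of Section 2 are proved in the Appendix.

\section{Preliminaries}

Let $y$ be the distance to $\p D$ and $z$ the arclength on $\p D$. For a small $y_0\in(0,1)$ these are coordinates in the collar $\cC=\{0<y<y_0\}$, where $d=y$. Let $n=\nabla y$, and let $\tau$ be the unit tangent. Both are independent of $y$. There is a smooth function $J=1+O(y)$ such that, for $V=vn+w\tau$ and a suitable orientation,
\begin{equation}\label{coord}
\nabla=n\p_y+\tau J^{-1}\p_z,\qquad J\dv V=\p_y(Jv)+\p_zw,\qquad Z_1=J^{-1}\p_z.
\end{equation}
Also $y\p_y=n_1Z_2+n_2Z_3$. We put $Z_4=\ep\p_x$, and sums over $Z$ run over $Z_0,\dots,Z_4$. The $L^2$ norm is written $\|\cdot\|$. For $0<\ell<y_0/2$ set
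\[
\rho=d+\ell,\qquad \|\varphi\|_*=\|\varphi/\rho\|,\qquad \langle\varphi\rangle(z)=\frac1\ell\int_0^\ell\varphi(y,z)\,dy.
\]
Note that $\|\varphi\|\lesssim\|\varphi\|_*\le\ell^{-1}\|\varphi\|$ and $\|1\|_*\simeq\ell^{-1/2}$.

Let $E(L)$ be the space of fields $\bu=(u,V)$ on $(0,L)\times D$ which vanish on the wall, satisfy $\p_xu+\dv V=0$, and have finite norm
\[
\|\bu\|_{E(L)}=\|\p_xu\|_\cP+\sum_Z\|ZV\|_\cP+\|u\|_{L^2_xH^3}+\|u\|_{L^\infty_x\cS},
\]
where
\[
\|\varphi\|_\cP=\|\p_x\varphi\|+\|\varphi\|_{L^2_xH^2}+\|\varphi\|_{L^\infty_xH^1},\qquad
\|\varphi\|_\cS=\|\nabla\varphi\|_{L^\infty(D)}+\sup_{0<y<y_0}\|y^{-1}\p_z\varphi\|_{L^2_z}.
\]
For a force $\bff=(f,g)$ we set
\[
\|\bff\|_{G(L)}=\|f/d\|+\|\p_xf/d\|+\|\nabla f\|+\sum_Z\|Zg/d\|.
\]

\begin{lem}\label{Lineq}
The following bounds hold with constants depending only on $D$.

{\rm(i)} For $q\in H^1(D)$,
\[
\|\langle q\rangle\|_{L^2(\p D)}\lesssim\ell^{1/2}\|q/\rho\|_{L^2(\cC)},\qquad \|(q-\langle q\rangle)/\rho^2\|_{L^2(\cC)}\lesssim\|\p_yq/\rho\|_{L^2(\cC)}.
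\]
If $\int_{\p D}\langle q\rangle dz=0$, then $\|q\|_*\lesssim\|\nabla q\|_*$.

{\rm(ii)} For $\varphi\in H^3(D)\cap H^1_0(D)$ we have $\|\varphi\|_\cS\lesssim\|\varphi\|_{H^3}$ and
\[
\|\varphi\|_\cS\lesssim\ell^2\big(\ell^{-3}\|(\nabla\varphi,\nabla^2\varphi)\|_*+\|\varphi\|_{H^3}\big).
\]

{\rm(iii)} For $\bu,\bu'\in E(L)$,
\[
\|\bu\|_{L^\infty}\lesssim\|\bu\|_{E(L)},\qquad \|B(\bu,\bu')\|_{G(L)}\lesssim\|\bu\|_{E(L)}\|\bu'\|_{E(L)}.
\]
\end{lem}

Besides Hardy's inequality and the regularity theory of the Dirichlet Laplacian, we use two standard elliptic facts, cf. \cite{ADN,Ga}. First, let $k\ge0$, $g\in H^k(D)$, and let $\theta\in H^{k+1}(D)$ have mean zero. Then the Stokes problem $-\Delta V+\nabla q=g$, $\dv V=-\theta$, $V|_{\p D}=0$ has a unique weak solution, which is bounded in $H^{k+2}\times(H^{k+1}/\mathbb C)$ by these norms of the data. Second, suppose that $\Delta^2\Psi=\dv\mathbf h$ in $\{(t,y):y>0\}$, with $\Psi=\p_y\Psi=0$ at $y=0$. Let $K_j=(0,1)\times(j,j+1)$, $j\geq0$, and let $K_j'$ be its $1$-neighbourhood in the half-plane. Then
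\begin{equation}\label{bih}
\|\nabla^3\Psi\|_{L^2(K_j)}\lesssim\|\mathbf h\|_{L^2(K_j')}+\|\nabla\Psi\|_{L^2(K_j')}.
\end{equation}

\section{A priori estimates}

Let $U\in C^2(\overline D)$ be attached, with wall shear $s(z)=\p_yU(0,z)>0$. We linearize \eqref{NSe} at $(U,0)$, replace $\p_x$ by $\lambda\in\mathbb C$, and multiply the axial equation by $\lambda$. With $\theta=\lambda u$, $h=\lambda^2p$ and $\sigma=-\ep^2\lambda^2$, this gives
\begin{equation}\label{res}
\begin{cases}
\A\theta+\lambda V\cdot\nabla U+h=F,\qquad \A V+\nabla q=g,\\
\theta=-\dv V,\qquad \nabla h=-\sigma\nabla q,\qquad (\theta,V)|_{\p D}=0,
\end{cases}
\qquad \A=\lambda U-\Delta+\sigma.
\end{equation}
The function $q$ is understood modulo constants. In this section $\sigma\in\mathbb C$ is an independent parameter, and
\[
\alpha=|\sigma|^{1/2},\qquad \nabla_\alpha=(\nabla,\alpha),\qquad Z_4=\alpha,\qquad \ell=|\lambda|^{-1/3}.
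\]
Thus $\ell$ is the thickness of the viscous sublayer at frequency $\lambda$. Define
\[
\nn\varphi=|\lambda|\|\varphi\|+\ell^{-1}\|\nabla_\alpha\varphi\|_*+\|\nabla_\alpha^2\varphi\|_*,
\]
so that
\begin{equation}\label{gain}
\|\varphi\|_*+\|\nabla_\alpha\varphi\|_*\le\ell\nn\varphi,\qquad \|\lambda d\varphi\|_*\le\nn\varphi.
\end{equation}
The data and the solution are measured by
\begin{gather*}
M=\|F\|_*+\sum_Z\|Zg\|_*,\qquad \cN=\nn\theta+\sum_Z\nn{ZV}+\Pi,\\
\Pi=\|\lambda V\cdot\nabla d\|_*+\|h\|_*+\sum_Z\|Z\nabla q\|_*.
\end{gather*}

\begin{prop}\label{Pres}
There are $C,\lambda_0,\eta_0>0$, depending only on $D$ and $U$, with the following property. If
\begin{equation}\label{par}
\re\lambda\ge0,\qquad |\lambda|\ge\lambda_0,\qquad |\sigma-\alpha^2|\le\eta_0\alpha,
\end{equation}
then for all data with $M<\infty$ the problem \eqref{res} has a unique solution with $\cN<\infty$, and $\cN\le CM$.
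\end{prop}

The proof occupies the next four subsections. Until its last step we consider solutions with $V\in H^3$ and $q\in H^2$. We assume \eqref{par} with $\eta_0\le1$ and $\lambda_0$ large. We first prove the estimate up to the remainder
\[
R=\|\nabla q\|_*+(1+\alpha)^{-1}\|h\|_*,
\]
and then remove $R$.

\subsection{Estimates of the velocity by the pressure}

\begin{lem}\label{Lscal}
For $\varphi\in H^2\cap H^1_0$ we have $\nn\varphi\lesssim\|\A\varphi\|_*$. Consequently,
\begin{equation}\label{vel}
\nn V\lesssim M+R,\qquad \cN\lesssim M+\Pi.
\end{equation}
\end{lem}

\begin{proof}
Since $\|(\sigma-\alpha^2)\varphi\|_*\le\ell\nn\varphi$, it suffices to prove the first assertion for $\sigma=\alpha^2$. Let $\rho_K=d+K\ell$ with $K\ge1$, and
\[
\Sigma=|\lambda|\int_D\frac{U|\varphi|^2}{\rho_K}+\int_D\frac{|\nabla_\alpha\varphi|^2}{\rho_K}.
\]
On $\{d\ge\ell\}$ we have $U/\rho_K\gtrsim1/K$, and on $\{d<\ell\}$ we use Poincar\'e's inequality in $y$. This gives $|\lambda|\|\varphi\|^2\lesssim K\Sigma$. Multiply $\A\varphi$ by $\bar\varphi/\rho_K$ and integrate. As $\re\lambda\ge0$,
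\[
\frac{\Sigma}{\sqrt2}\le\|\A\varphi\|_*\|\varphi\|+C\int_D\frac{|\nabla\varphi||\varphi|}{\rho_K^2}.
\]
The last integral is at most $(K\ell)^{-3/2}\Sigma^{1/2}\|\varphi\|\lesssim\Sigma/K$. Fixing $K$ large, we obtain $|\lambda|\|\varphi\|\lesssim\|\A\varphi\|_*$ and $\Sigma\lesssim\ell^3\|\A\varphi\|_*^2$. Hence $\|\nabla_\alpha\varphi\|_*\lesssim\ell\|\A\varphi\|_*$. It follows that
\[
\|(\Delta-\alpha^2)(\varphi/\rho)\|\lesssim\|\A\varphi\|_*+|\lambda|\|\varphi\|+\|\nabla\varphi/\rho^2\|+\|\varphi/\rho^3\|\lesssim\|\A\varphi\|_*.
\]
The $H^2$ estimate for the Dirichlet problem now bounds $\nabla_\alpha^2(\varphi/\rho)$, and therefore $\|\nabla_\alpha^2\varphi\|_*$.

We apply this to $V$, to $\theta$, and to $ZV$, which vanishes on $\p D$ and satisfies
\[
\A ZV=Zg-Z\nabla q-\lambda[Z,U]V+[Z,\Delta]V.
\]
Here $[Z,U]=O(d)$, and $[Z,\Delta]$ has order at most two. Since $\nabla U=(U/d)\nabla d+O(d)$, we obtain \eqref{vel}.
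\end{proof}

\subsection{Estimates near a flat wall}
In this subsection the domain is $\{y>0,\ z\in\R\}$, and $\rho=y+\ell$.

\begin{lem}\label{Lflat}
Let $\re\lambda\ge0$, $\lambda\ne0$, $\alpha\ge0$ and $\A_0=\lambda y-\p_y^2-\p_z^2+\alpha^2$. Suppose that $v,w\in H^3$ and $\theta,q\in H^2$ have bounded support and satisfy
\begin{equation}\label{flat}
\begin{cases}
\A_0\theta+\lambda v-\alpha^2q=F,\qquad \A_0v+\p_yq=g_1,\qquad \A_0w+\p_zq=g_2,\\
\theta+\p_yv+\p_zw=0,\qquad (\theta,v,w)|_{y=0}=0.
\end{cases}
\end{equation}
Then, with an absolute constant,
\[
\|\lambda v\|_*+\|(\alpha,\p_z)\nabla_\alpha q\|_*\lesssim\|F\|_*+\|(\alpha,\p_z)g\|_*.
\]
\end{lem}

\begin{proof}
Take the Fourier transform in $z$, with dual variable $\beta\ne0$. Put $k=(\alpha^2+\beta^2)^{1/2}$, $\nabla_k=(\p_y,k)$ and $\Delta_k=\p_y^2-k^2$. We add $i\beta$ times the third equation to the first, and multiply the second by $k$. This gives
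\begin{equation}\label{OS}
\Delta_kv'-\lambda(yv'-v)-k^2q=H_1,\qquad k(\lambda yv-\Delta_kv+q')=H_2,
\end{equation}
with $H_1=F+i\beta g_2$, $H_2=kg_1$ and $v(0)=v'(0)=0$. After the change $(y,k,q,H)\to(y/\ell,\ell k,\ell q,\ell^3H)$ we may assume $|\lambda|=1$. Let $m=\|(H_1,H_2)\|_*$.

Set $\xi=v/y$. Then $\xi\in H^2$, $\xi(0)=0$, and
\[
yv'-v=y^2\xi',\qquad \Delta_kv=y\Delta_k\xi+2\xi'.
\]
Define
\[
a_1=\|y\nabla_k\xi\|,\qquad a_2^2=|\xi'(0)|^2+\int_0^\infty y|\Delta_k\xi|^2,\qquad a_3=\|\nabla_k\xi\|.
\]
Integration by parts shows that $a_1=\|\nabla_kv\|$ and
\[
\int y|\Delta_k\xi|^2=\int y\big(|\xi''|^2+2k^2|\xi'|^2+k^4|\xi|^2\big).
\]
Using $\|\psi\|^2=-2\re\int y\psi'\bar\psi$ for $\psi=\xi'$ and $\psi=k\xi$, we get $a_3^2\lesssim a_2(a_1a_3)^{1/2}$. That is,
\begin{equation}\label{a3}
a_3\lesssim a_1^{1/3}a_2^{2/3}.
\end{equation}

Next put $\tilde H_1=H_1+\lambda y^2\xi'$ and $\tilde H_2=H_2-\lambda ky^2\xi$. Then $\|\tilde H\|_*\lesssim m+a_1$, and \eqref{OS} yields $\Delta_k^2v=\tilde H_1'+k\tilde H_2$. Apply \eqref{bih} to $\Psi=v(y)e^{ikt}$, square, multiply by $(1+j)^{-2}$ and sum over $j$. Reading off the pressure from \eqref{OS}, we find
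\begin{equation}\label{third}
\|\nabla_k^3v\|_*+\|k\nabla_kq\|_*\lesssim m+a_1.
\end{equation}
Since $\xi(y)=\int_0^1v'(ty)dt$, we have $\|\Delta_k\xi\|_{L^2(0,1)}\lesssim\|\nabla_k^3v\|_{L^2(0,1)}$. Hence
\begin{equation}\label{lap}
\|\Delta_k\xi\|\lesssim m+a_1+a_2.
\end{equation}

Now multiply the equations \eqref{OS} by $-\bar\xi'$ and $k\bar\xi$ respectively, add, and integrate. The pressure drops out because $\xi(0)=0$. The viscous terms give
\[
2|\xi'(0)|^2+\int(y\Delta_k\xi+2\xi')\Delta_k\bar\xi,
\]
and $2\re\int\xi'\Delta_k\bar\xi=-|\xi'(0)|^2$. Therefore
\begin{equation}\label{energy}
\lambda a_1^2+a_2^2+2i\im\int\xi'\Delta_k\bar\xi=\int(kH_2\bar\xi-H_1\bar\xi').
\end{equation}
By \eqref{a3}, the right-hand side is $O(m(a_1+a_2))$. Suppose that $a_1\ge m$. The real part of \eqref{energy} gives $a_2\lesssim(ma_1)^{1/2}$. Taking absolute values in \eqref{energy} and using \eqref{a3} and \eqref{lap}, we then get
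\[
a_1^2\lesssim ma_1+m^{1/3}a_1^{5/3}.
\]
Thus $a_1\lesssim m$ in all cases. The lemma follows from \eqref{third}, Hardy's inequality $\|v\|_*\le2\|v'\|$, and Plancherel's theorem.
\end{proof}

\subsection{Estimates up to the remainder}
Taking the divergence of the equation for $V$ in \eqref{res} and adding the equation for $\theta$, we obtain
\begin{equation}\label{press}
\Delta q+h+2\lambda V\cdot\nabla U=F+\dv g.
\end{equation}

\begin{lem}\label{Lloc}
If $\lambda_0$ is large, then $\cN\lesssim M+R$.
\end{lem}

\begin{proof}
The function $c=h+\sigma q$ is constant. We fix the additive constant in $q$ so that $c=0$ if $\alpha\ge1$, and so that $\int_{\p D}\langle q\rangle dz=0$ if $\alpha<1$. By Lemma \ref{Lineq}(i), \eqref{gain} and \eqref{vel},
\begin{equation}\label{low}
(1+\alpha)\|q\|_*+\|c\|_*+\nn V+\|(\theta,\nabla_\alpha\theta)\|_*\lesssim\Lambda:=M+R+\ell\cN.
\end{equation}

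For small $\delta>0$, cover $\{y<\delta\}$ by patches $\{y<\delta,\ |z-z_i|<\delta\}$ whose doubles $O_i=\{y<2\delta,\ |z-z_i|<2\delta\}$ have overlap bounded independently of $\delta$. Let $\chi$ be a cutoff equal to $1$ on the $i$-th patch and vanishing outside $O_i$. Set
\[
\tilde V=\chi V=\tilde vn+\tilde w\tau,\qquad \tilde\theta=-\dv\tilde V=\chi\theta-V\cdot\nabla\chi,\qquad \tilde q=\chi q.
\]
Then
\begin{align*}
\A\tilde\theta+\lambda\tilde V\cdot\nabla U-\sigma\tilde q&=\chi(F-c)-[\Delta,\chi]\theta-\A(V\cdot\nabla\chi),\\
\A\tilde V+\nabla\tilde q&=\chi g-[\Delta,\chi]V+q\nabla\chi.
\end{align*}
By \eqref{low}, the data norm of these right-hand sides is at most $C_\delta\Lambda$.

By \eqref{coord}, $(J\tilde\theta,J\tilde v,\tilde w,\tilde q)$ satisfies the second line of \eqref{flat} exactly. It satisfies the first line with $\lambda s(z_i)$ in place of $\lambda$, and with the above right-hand sides plus errors. In $O_i$,
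\[
|U-s(z_i)y|\lesssim\delta y,\qquad |\p_yU-s(z_i)|+|J-1|\lesssim\delta,\qquad |\p_zU|\lesssim y.
\]
Hence the error in the first equation is bounded pointwise by
\[
C\delta\big(|\lambda y\tilde\theta|+|\nabla_\alpha^2\tilde\theta|+|\lambda\tilde v|\big)+C\big(|\nabla_\alpha\tilde\theta|+|\tilde\theta|+|\lambda y\tilde w|+\alpha|\tilde q|\big).
\]
After applying $\alpha$ or $\p_z$, the errors in the other two equations are bounded by
\[
C\delta\sum_Z\big(|\lambda yZ\tilde V|+|\nabla_\alpha^2Z\tilde V|+|Z\nabla\tilde q|\big)+C\Big(|\lambda y\tilde V|+\sum_{j\le2}|\nabla_\alpha^j\tilde V|+|\nabla\tilde q|\Big).
\]
The terms without the factor $\delta$, and all terms in which a derivative falls on $\chi$, have $\|\cdot\|_*$ norm at most $C_\delta\Lambda$. The others are bounded by $C\delta$ times the part of $\cN$ carried by $O_i$. We apply Lemma \ref{Lflat} and sum the squares over $i$. Since $h=c-\sigma q$, this gives
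\begin{equation}\label{near}
\big\|\rho^{-1}(\lambda v,\ h,\ \alpha\nabla q,\ \p_z\nabla q)\big\|_{L^2(y<\delta)}\le C\delta\cN+C_\delta\Lambda,
\end{equation}
with $C$ independent of $\delta$. Multiplying \eqref{press} by $y$, we get the same bound for $\rho^{-1}y\p_y^2q$.

Finally, let $\chi_0$ vanish for $d<\delta/2$ and equal $1$ for $d\geq\delta$. By \eqref{press} and \eqref{low}, $\|(\Delta-\alpha^2)(\chi_0q)\|\le C_\delta\Lambda$. Hence $\|\nabla_\alpha^2(\chi_0q)\|\le C_\delta\Lambda$. Together with $|\lambda|\|V\|\lesssim\Lambda$, this bounds the part of $\Pi$ carried by $\{d\geq\delta\}$. In view of \eqref{vel} and \eqref{near},
\[
\cN\le C\delta\cN+C_\delta(M+R+\ell\cN).
\]
We choose first $\delta$ small and then $\lambda_0$ large.
\end{proof}

\subsection{Closing the estimates}\label{Sclose}

\begin{proof}[Proof of Proposition \ref{Pres}]
Suppose that the a priori bound $\cN\le CM$ fails for every choice of $C,\lambda_0,\eta_0$. Then there is a sequence of parameters and solutions, whose index we omit, such that
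\[
\cN=1,\qquad M\to0,\qquad \ell\to0,\qquad |\sigma-\alpha^2|\le o(1)\alpha.
\]
Lemma \ref{Lloc} gives $R\gtrsim1$. Since $(1+\alpha)R\le\cN$, the sequence $\alpha$ is bounded. Passing to a subsequence, we have $\sigma\to\alpha_\infty^2\ge0$ and $\lambda/|\lambda|\to\omega$, with $\re\omega\ge0$. We will show that $R\to0$.

Normalize $q$ by $\int_{\p D}\langle q\rangle dz=0$, and put $c=h+\sigma q$ and $r=q-\langle q\rangle$. Lemma \ref{Lineq}(i), applied to $q$ and its $z$-derivatives, gives
\begin{equation}\label{bounds}
\|q\|_*+\ell^{-1/2}|c|+\ell^{-1/2}\|\langle q\rangle\|_{H^2(\p D)}+\|(r,\p_zr)/\rho^2\|_{L^2(\cC)}\lesssim1.
\end{equation}
We may therefore assume that $\ell^{-1/2}c\to c_\infty$ and that $\ell^{-1/2}\langle q\rangle\to Q$ strongly in $H^1(\p D)$. The limit $Q$ lies in $H^2(\p D)$ and has mean zero.

\smallskip
\emph{Step 1: the limit in the core.}
The sequence $q$ is bounded in $H^2_{loc}(D)$. So we may assume that $q\to q_\infty$ in $H^1_{loc}(D)$, and that $\lambda V\rightharpoonup V_\infty$ in $L^2$. By \eqref{bounds} and $\cN=1$, both $q_\infty/d^2$ and $\nabla q_\infty/d$ belong to $L^2$. Since $V\to0$ in $L^2$, the equation for $V$ gives $UV_\infty+\nabla q_\infty=0$. Since $c\to0$, \eqref{press} then becomes
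\[
\dv(U^{-2}\nabla q_\infty)=\alpha_\infty^2U^{-2}q_\infty.
\]
Test this with $\chi_0\bar q_\infty$, where $\chi_0$ is as above and $|\nabla\chi_0|\lesssim1/\delta$. The term containing $\nabla\chi_0$ is at most $C\|\nabla q_\infty/d\|\,\|q_\infty/d^2\|_{L^2(d<\delta)}$, which tends to zero with $\delta$. Hence $q_\infty$ is constant, and so $q_\infty=0$.

\smallskip
\emph{Step 2: the limit in the sublayer.}
For a function on $\cC$ write $\varphi^\sharp(Y,z)=\ell^{-1/2}\varphi(\ell Y,z)$. Then $\|\varphi^\sharp/(1+Y)\|_{L^2(dYdz)}\lesssim\|\varphi\|_*$. As $\cN=1$, a subsequence satisfies
\[
(\ell^{-2}\theta)^\sharp\rightharpoonup\Theta,\qquad (\ell^{-3}v)^\sharp\rightharpoonup N,\qquad (\ell^{-2}w)^\sharp\rightharpoonup W
\]
weakly in $L^2$ on bounded ranges of $Y$. The bounds for $|\lambda|\|\theta\|$ and $|\lambda|\|ZV\|$ give
\begin{equation}\label{decay}
\Theta,\ W,\ \p_zW,\ Y\p_YW\in L^2(\R_+\times\p D).
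\end{equation}
The approximations of $\Theta$, $W$ and $\p_zW$ are bounded in $L^2_zH^2_Y$ on bounded ranges of $Y$. By \eqref{coord}, those of $N$ are bounded in $L^2_zH^1_Y$ there. Hence all these limits vanish at $Y=0$.

Apply $\sharp$ to the first equation of \eqref{res} and to the $\tau$-component of the second. Every term of the Laplacian other than $\p_y^2$ acquires a positive power of $\ell$ and tends to zero in distributions. So do $\sigma\theta$ and $\sigma w$. Moreover $U/\ell\to sY$, $\p_yU\to s$ and $\p_zU/\ell\to s'Y$, locally uniformly. By \eqref{bounds}, $q^\sharp\to Q$ locally in $L^2$. With $\cT=\omega sY-\p_Y^2$, we obtain
\begin{equation}\label{layer}
\begin{cases}
\cT\Theta+\omega sN+\omega s'YW=\alpha_\infty^2Q-c_\infty,\\
\cT W=-Q',\\
\Theta+\p_YN+\p_zW=0.
\end{cases}
\end{equation}
Add the $z$-derivative of the second equation to the first. With $\cD=\p_Y^3-\omega s(Y\p_Y-1)$, the result is
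\[
\cD N=\alpha_\infty^2Q-c_\infty-Q''-2\omega s'YW.
\]
On the other hand, $\p_Y^2W=\omega sYW+Q'$ implies
\[
\cD(YW)=Y\p_Y^3W+3\p_Y^2W-\omega sY^2\p_YW=4\omega sYW+3Q'.
\]
The coupling with $W$ is therefore removed by the unknown $\tilde N=N+\frac{s'}{2s}YW$:
\begin{equation}\label{good}
\cD\tilde N=\alpha_\infty^2Q-c_\infty-Q''+\frac{3s'}{2s}Q'.
\end{equation}

For almost every $z$ we have $\tilde N=\p_Y\tilde N=0$ at $Y=0$, and $\p_Y\tilde N\in L^2(\R_+)$ by \eqref{decay} and \eqref{layer}. The right-hand side of \eqref{good} does not depend on $Y$, so $\cT\p_Y^2\tilde N=0$. Let $\kappa=(\omega s)^{1/3}$, with $|\arg\kappa|\le\pi/6$. The growing solutions of Airy's equation are excluded, and thus $\p_Y^2\tilde N=b(z)\Ai(\kappa Y)$. Consequently
\[
\lim_{Y\to\infty}\p_Y\tilde N=b\int_0^\infty\Ai(\kappa Y)dY=\frac{b}{3\kappa}.
\]
This forces $b=0$, and so $\tilde N=0$. Now \eqref{good} reads
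\begin{equation}\label{wall}
-s^{3/2}\big(s^{-3/2}Q'\big)'+\alpha_\infty^2Q=c_\infty\qquad\text{on }\p D.
\end{equation}
If $\alpha_\infty>0$, the only solution of \eqref{wall} is the constant $c_\infty/\alpha_\infty^2$. If $\alpha_\infty=0$, integration against $s^{-3/2}$ gives $c_\infty=0$, and then $Q$ is constant on the connected curve $\p D$. As $Q$ has mean zero, $Q=0$ and $c_\infty=0$ in both cases.

\smallskip
\emph{Step 3: the region in between.}
Fix a small $\delta>0$. By Step 1, $\nabla q/\rho\to0$ in $L^2(d>\delta)$. By Step 2 and \eqref{bounds},
\[
\|\p_zq/\rho\|_{L^2(y<\delta)}\lesssim\ell^{-1/2}\|\langle q\rangle\|_{H^1}+(\delta+\ell)\|\p_zr/\rho^2\|_{L^2(\cC)}\lesssim\delta+o(1).
\]
For the normal derivative we use the equation
\[
\p_yq=g\cdot n-\lambda Uv-\sigma v+n\cdot\Delta V,\qquad n\cdot\Delta V=-\p_y\theta\pm Z_1\curl V.
\]
The last expression contains at most one derivative of $\theta$, $V$ and $Z_1V$. By \eqref{gain}, its $\|\cdot\|_*$ norm is $O(\ell)$, and so is that of $\sigma v$. Since $\|\lambda V\cdot\nabla d\|_*\le1$, we get $\|\p_yq/\rho\|_{L^2(y<\delta)}\lesssim\delta+o(1)$. As $\delta$ is arbitrary, $\|\nabla q\|_*\to0$. Then
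\[
\|h\|_*\lesssim\ell^{-1/2}|c|+\|\nabla q\|_*\to0.
\]
Hence $R\to0$. This contradiction proves the a priori bound.

\smallskip
\emph{Step 4: solvability.}
Fix $\lambda$ and $\sigma$. Take $q$ with mean zero in $D$, and write $h=c-\sigma q$. Then \eqref{res} defines an operator $(V,q,c)\mapsto(F,g)$ from
\[
\{V\in H^3:\ V=0,\ \dv V=0\text{ on }\p D\}\times\{q\in H^2:\ \textstyle\int_Dq=0\}\times\mathbb C
\]
to $L^2\times H^1$. It is a compact perturbation of $(V,q,c)\mapsto(-\Delta\theta+c,-\Delta V+\nabla q)$. The latter is invertible: one solves the Dirichlet problem for $\theta$, chooses $c$ so that $\int_D\theta=0$, and then solves the Stokes problem. By the a priori bound and the Fredholm alternative, our operator is invertible as well. Smooth data are dense in $\{M<\infty\}$, which gives existence and the estimate in general. Finally, a solution with $\cN<\infty$ and $M=0$ has $V\in H^3$ and $q\in H^2$ by Stokes regularity, so it vanishes.
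\end{proof}

\section{The linearized problem}

In this section $\bar\bu=(\bar u,\bar V)$ is a field on $\R\times D$ such that
\begin{equation}\label{back}
\begin{gathered}
\bar u\text{ is attached},\qquad \bar\bu=(d,0)\text{ for large }|x|,\\
\bar\bu-(d,0),\ \p_x\bar\bu\in H^5(\R\times D).
\end{gathered}
\end{equation}
It need not satisfy any equation. Write $B_s(\bu,\bu')=B(\bu,\bu')+B(\bu',\bu)$. For $\bw=(\bu,p,\nabla q)$ put
\[
\cL\bw=B_s(\bar\bu,\bu)-\Delta\bu-\ep^2\p_x^2\bu+(\p_xp,\nabla q).
\]

We use the Laplace transform $\hat\varphi(\lambda)=\int_\R e^{-\lambda x}\varphi\,dx$ on a line $\re\lambda=\gamma$, with $\gamma$ large. As before, $\ell=|\lambda|^{-1/3}$, $\sigma=-\ep^2\lambda^2$ and $\alpha=\ep|\lambda|$. We denote by $\p_x^{-1}$ the multiplier $1/\lambda$. Let $\cX$ be the space of $\bw$ satisfying the second line of \eqref{NSe}, and $\cY$ the space of $\bff=(f,g)$, with the norms
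\[
\|\bw\|_\cX^2=\int_{\re\lambda=\gamma}\cN^2\,|d\lambda|,\qquad \|\bff\|_\cY^2=\int_{\re\lambda=\gamma}M^2\,|d\lambda|.
\]
Here $\cN$ and $M$ are evaluated on the transforms, with $\theta=\p_xu$, $h=\p_x^2p$ and $F=\p_xf$. We call an operator \emph{causal} if, for every $x_1$, it preserves the property of vanishing on $\{x<x_1\}$.

\begin{prop}\label{Plin}
Assume \eqref{back}. There is $\gamma_0$ such that, for $\gamma\ge\gamma_0$ and $0\le\ep\le(\gamma_0\gamma)^{-1}$, the operator $\cL:\cX\to\cY$ is invertible. Its inverse is bounded independently of $\gamma$ and $\ep$, and is causal if $\ep=0$.
\end{prop}

\begin{proof}
\emph{Step 1: parallel flows.}
Let $\cL_U$ be the operator with background $(U,0)$, where $U\in C^2(\overline D)$ is attached. Since $|\sigma-\alpha^2|=2\ep\gamma\alpha$, Proposition \ref{Pres} shows that $\cL_U$ has a uniformly bounded inverse when $\gamma\ge\lambda_0$ and $2\ep\gamma\le\eta_0$. If $\ep=0$, the operator in \eqref{res} is affine in $\lambda$. Its inverse is then holomorphic and polynomially bounded in $\{\re\lambda\ge\gamma\}$. By the Paley--Wiener theorem, $\cL_U^{-1}$ is causal.

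\smallskip
\emph{Step 2: variable coefficients.}
Let $\tn\varphi^2=\int\|\hat\varphi\|_*^2|d\lambda|$. For $b\in H^3(\R\times D)$ we claim that
\begin{equation}\label{mult}
\tn{b\varphi}\le\big(\|b\|_{L^\infty}+C\gamma^{-1/3}\|b\|_{H^3}\big)\tn\varphi.
\end{equation}
Indeed, for real $t$ we have $|\rho(\lambda-it)/\rho(\lambda)-1|\le(|t|/\gamma)^{1/3}$. Commuting the multiplier $1/\rho$ with $b$ thus produces an error of at most
\[
C\gamma^{-1/3}\int_\R|t|^{1/3}\|\mathcal F_xb(t)\|_{L^\infty(D)}dt\ \tn\varphi\lesssim\gamma^{-1/3}\|b\|_{H^3}\tn\varphi.
\]

Now let $\ba=(a,A)\in H^5(\R\times D)$, with $a=0$ on the wall. In the variables $(F,g)$, the field $B_s(\ba,\bu)$ is the sum of the principal part
\begin{equation}\label{princ}
\big(a\p_x\theta+\p_xV\cdot\nabla a,\ a\p_xV\big)
\end{equation}
and of
\[
\big(2\theta\p_xa+u\p_x^2a+V\cdot\nabla\p_xa+\p_x(A\cdot\nabla u),\ A\cdot\nabla V+u\p_xA+V\cdot\nabla A\big).
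\]
By \eqref{mult} and \eqref{gain}, the latter has $\cY$ norm at most $C\gamma^{-1/3}\|\ba\|_{H^5}\|\bw\|_\cX$. So has the term $(Z_4a)\p_xV=(\p_xa)Z_4V$, which arises from \eqref{princ}. Since $\nabla a=(a/d)\nabla d+d\nabla(a/d)$, each remaining term in the norm of \eqref{princ} is a product of one of
\[
a/d,\qquad \nabla(a/d),\qquad Z_ia/d\quad(1\le i\le3)
\]
with one of $d\p_x\theta$, $d\p_xZV$, $\p_xV\cdot\nabla d$. The first factors belong to $H^3$ by Hardy's inequality, and the second are controlled in $\tn\cdot$ by $\|\bw\|_\cX$. Therefore
\begin{equation}\label{coef}
\|B_s(\ba,\bu)\|_\cY\lesssim\Big(\sup_x\|a(x)\|_{C^2(\overline D)}+\gamma^{-1/3}\|\ba\|_{H^5}\Big)\|\bw\|_\cX.
\end{equation}

\smallskip
\emph{Step 3: cutoffs.}
Let $\chi=\chi(x)$, with $\chi$ or $1-\chi$ in $C_c^\infty(\R)$. To preserve the constraints, we define
\[
\chi\star\bw=\big(\p_x^{-1}(\chi\p_xu),\ \chi V,\ \chi p,\ \chi\nabla q\big).
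\]
When $\lambda$ is shifted by $it$, the weights in $\cN$ and $M$ change by at most a fixed power of $1+|t|$. Hence $\chi\star$ is bounded on $\cX$, and multiplication by $\chi$ is bounded on $\cY$, uniformly in $\gamma$ and $\ep$. Moreover,
\begin{equation}\label{comm}
\|\cL(\chi\star\bw)-\chi\cL\bw\|_\cY\le C_\chi\gamma^{-1/3}\|\bw\|_\cX.
\end{equation}
To see this, note that multiplying $f$ by $\chi$ multiplies $F$ by $\chi$, up to the term $\chi'\p_x^{-1}F$. By Step 2, it remains to commute $\chi$ with the principal convection terms, the viscous terms and the pressure. In the variables $(F,g)$, this commutator equals
\[
\chi'\big(\bar u\theta+V\cdot\nabla\bar u,\ \bar uV\big)+(2\chi'\p_x+\chi'')\big(p-\ep^2\theta,\ -\ep^2V\big).
\]
Each term is a multiple of $\chi'$ or $\chi''$ times a term of $\cL$ evaluated at $\p_x^{-1}\bw$ or $\p_x^{-2}\bw$. It is therefore $O(\gamma^{-1})\|\bw\|_\cX$.

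\smallskip
\emph{Step 4: patching.}
Given $x_0$, let $U=\bar u(x_0)\in H^5(D)$, and let $\zeta(x)$ be a cutoff equal to $1$ near $x_0$. The map $x\mapsto\bar u(x)$ is continuous into $C^2(\overline D)$. Take the support of $\zeta$ small and then $\gamma$ large. By Step 1, \eqref{coef} and a Neumann series, the operator with background $(U+\zeta(\bar u-U),\zeta\bar V)$ has a uniformly bounded inverse.

By compactness, we obtain finitely many such operators $\cL_j$, including $\cL_U$ with $U=d$ for large $|x|$, and cutoffs $\chi_j$ such that $\sum\chi_j^2=1$ and $\chi_j\cL=\chi_j\cL_j$. Put
\[
\mathcal R\bff=\sum_j\chi_j\star\cL_j^{-1}(\chi_j\bff).
\]
The bound \eqref{comm} holds for $\cL$ and for each $\cL_j$. Hence $\cL\mathcal R$ and $\mathcal R\cL$ both equal the identity plus $O(\gamma^{-1/3})$, and $\cL$ is invertible for large $\gamma$. If $\ep=0$, all the operators in these Neumann series are causal.
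\end{proof}

From now on $\gamma$ is large and fixed, and constants may depend on it.

\begin{cor}\label{Clin}
Let $L_1>0$. If $\bff=(f,g)\in\cY$ and $e^{-\gamma x}\nabla f\in L^2$, then the velocity $\bu$ of $\cL^{-1}\bff$ satisfies
\[
\|\bu\|_{E(L_1)}\le C\big(\|\bff\|_\cY+\|e^{-\gamma x}\nabla f\|\big),
\]
with $C$ independent of $\ep$. As functions of $x\in\R$, $u$ is continuous into $\cS$, and $\p_xu$ and $ZV$ are continuous into $H^1(D)$.
\end{cor}

\begin{proof}
The statements on $\theta=\p_xu$ and $ZV$ follow from the definition of $\cX$ and the embedding $H^1_xL^2\cap L^2_xH^2\subset C_xH^1$. The gradient of the axial equation is
\[
\nabla\Delta u=\ep Z_4\nabla q-\ep Z_4\nabla\theta+\nabla\big(\bar u\theta+V\cdot\nabla\bar u+u\p_x\bar u+\bar V\cdot\nabla u-f\big).
\]
It bounds $e^{-\gamma x}u$ in $L^2_xH^3$. Since $\hat u=\hat\theta/\lambda$, Lemma \ref{Lineq}(ii) gives
\[
\|\hat u\|_\cS\lesssim|\lambda|^{-2/3}\big(\nn{\hat\theta}+\|\hat u\|_{H^3}\big).
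\]
The right-hand side is integrable on $\re\lambda=\gamma$ by the Cauchy--Schwarz inequality. This gives the bound and the continuity in $\cS$.
\end{proof}

\section{Local existence and uniqueness}

In this section $\ep=0$, and we prove Theorem \ref{T1}. Since $\dv V_0=O(d)$, the function $u_0-x\dv V_0$ is attached for small $|x|$. Choose $\bar\bu$ satisfying \eqref{back} and equal to $(u_0-x\dv V_0,V_0)$ near $x=0$. We take $L\le1$ so small that this equality holds on $[0,L]$.

\subsection{Existence}
For later use we include a parameter $\mu$ close to $1$, and solve
\begin{equation}\label{mu}
\mu^{-1}B(\bU,\bU)-\Delta\bU+(p'(x),\nabla q)=0
\end{equation}
for a divergence-free field $\bU$ vanishing on the wall. Let $\fd=(u_1,V_1,\mu)$ be close to $\fd_0=(u_0,V_0,1)$ in $H^6\times\R$. We assume that $u_1$ is attached and that $(u_1,V_1)$ satisfies \eqref{comp} with a constant $\pi_1$. Set
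\[
\bu^\fd=(u_1-\mu x\dv V_1,\ \mu V_1),\qquad \br^\fd=\Delta\bu^\fd-\mu^{-1}B(\bu^\fd,\bu^\fd)-(\pi_1,0).
\]
Then $\bU=\bu^\fd+\bu$ solves \eqref{mu}, with axial pressure $\pi_1x+p$, if and only if
\begin{equation}\label{pert}
\cL\bw=\br^\fd-K^\fd(\bu),\qquad K^\fd(\bu)=B_s(\mu^{-1}\bu^\fd-\bar\bu,\bu)+\mu^{-1}B(\bu,\bu).
\end{equation}

The residual $\br^\fd$ is a polynomial in $x$ with coefficients in $H^3(D)$. By \eqref{comp}, its first component vanishes at $x=0$. Let $\zeta\in C_c^\infty(\R)$ equal $1$ on $[0,1]$, and consider the force $\mathbf 1_{x>0}\zeta\br^\fd$. The transforms of its $F$ and $Zg$ are $O(|\lambda|^{-1})$ in $L^2(D)$. Since $\rho^{-1}\le|\lambda|^{1/3}$, this force belongs to $\cY$. Let $\bv^\fd$ be the velocity of $\cL^{-1}(\mathbf 1_{x>0}\zeta\br^\fd)$. By causality it vanishes for $x\le0$. By Corollary \ref{Clin}, as an element of $E(1)$ it is Lipschitz in $\fd$ and smooth in $\mu$, and
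\begin{equation}\label{small}
\|\bv^\fd\|_{E(L)}\to0\qquad\text{as }(L,\fd)\to(0,\fd_0).
\end{equation}

Let $E_0(L)=\{\bu\in E(L):\bu|_{x=0}=0\}$ and $G_0(L)=\{(f,g)\in G(L):f|_{x=0}=0\}$. Given an element of $G_0(L)$, we reflect it evenly about $x=L$, extend it by zero outside $(0,2L)$, apply $\cL^{-1}$, and restrict the velocity to $(0,L)$. Since $\rho\ge d$, Corollary \ref{Clin} shows that this defines an operator
\[
S_L:G_0(L)\to E_0(L),
\]
bounded independently of $L\le1$. For $\bu\in E_0(L)$ we also have $\p_xu=-\dv V=0$ at $x=0$. Thus $K^\fd(\bu)\in G_0(L)$ by Lemma \ref{Lineq}(iii). Consider the equation
\begin{equation}\label{fix}
\bu=\bv^\fd-S_LK^\fd(\bu).
\end{equation}
By Lemma \ref{Lineq}(iii), there is a small $r_0>0$, independent of $L$, such that for $\fd$ near $\fd_0$ the right-hand side has Lipschitz constant at most $1/2$ on the ball of radius $2r_0$ in $E_0(L)$. By \eqref{small}, we can arrange that $\|\bv^\fd\|_{E(L)}\le r_0/2$. Then \eqref{fix} has a unique solution in this ball, and its norm is at most $r_0$. It depends Lipschitz continuously on $\fd$ and smoothly on $\mu$.

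For $\mu=1$ we have obtained a solution $\bU$ of \eqref{BL}, with the stated dependence on the data. Its axial component is attached if $r_0$ is small, because the perturbation is $O(r_0d)$. To verify \eqref{class}, write now $\bU=(u,V)$, so that
\[
\Delta u=\mu^{-1}(u\p_xu+V\cdot\nabla u)+p'.
\]
We have $u,\nabla u,V\in L^\infty$. The functions $\p_xu$, $\nabla V$ and $\nabla^2u$ lie in $L^\infty_xL^2\cap L^2_xH^1\subset L^4$. Hence the right-hand side belongs to $L^2_xH^2$, and $u\in L^2_xH^4$.

\subsection{Uniqueness}
Since $E$ is weaker than $\cX$, we need a separate uniqueness statement for the linear problem.

\begin{lem}\label{Luniq}
If $\bu\in E_0(L)$ and $\cL\bw=0$ in $(0,L)\times D$ for some distributions $p(x)$ and $q$, then $\bu=0$.
\end{lem}

\begin{proof}
The equations show that $p'\in H^1(0,L)$, $p'(0)=0$ and $Z\nabla q\in L^2$. Normalize $p(0)=0$, and extend $\bw$ by zero to $x<0$. Given $L'<L$, choose $\chi\in C_c^\infty(-1,L)$ equal to $1$ on $[0,L']$. The field $\tilde\bw=\p_x^{-1}(\chi\star\bw)$ belongs to $\cX$, since the factor $|\lambda|^{-1}=\ell^3$ compensates for the weights $\rho^{-1}$ and $\ell^{-1}$. Moreover, $\p_x^{-1}\cL\p_x\tilde\bw$ vanishes for $x<L'$. Now
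\[
\p_x^{-1}\cL\p_x=\cL-\p_x^{-1}B_s(\p_x\bar\bu,\cdot),
\]
and by \eqref{coef} the last term has norm $O(\gamma^{-1})$ from $\cX$ to $\cY$. For large $\gamma$ this operator therefore has a causal inverse. Thus $\tilde\bw=0$ for $x<L'$, and the lemma follows.
\end{proof}

Let $\bu^\fd+\bu'$, with $\mu=1$, be any solution in the class \eqref{class} on an interval $(0,L')$, $L'\le L$, with the same data. For $0<l\le L'$, both $\bu'$ and $\bv^\fd-S_lK^\fd(\bu')$ solve the linear equation with right-hand side $\br^\fd-K^\fd(\bu')$ on $(0,l)$. By Lemma \ref{Luniq} they coincide. Thus $\bu'$ solves \eqref{fix} on $(0,l)$, and for the same reason so does $\bu$.

In the class \eqref{class} the axial velocity is continuous in $x$ with values in $H^3$, and hence in $\cS$. So $l\mapsto\|\bu'\|_{E(l)}$ is continuous and tends to zero with $l$. As long as this norm is at most $2r_0$, the contraction property gives $\bu'=\bu$ on $(0,l)$, and the norm is then at most $r_0$. By continuity, $\bu'=\bu$ on $(0,L')$.

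\subsection{Regularity}
We use the parameter argument of Angenent \cite{An}. Let $\bU_\mu=(u_\mu,V_\mu)$ be the solution of \eqref{mu} constructed for $\fd=(u_0,V_0,\mu)$, and let $\bU=(u,V)$ be the one with $\mu=1$. The field $(u_\mu,\mu^{-1}V_\mu)(x/\mu,x')$ solves \eqref{BL} with data $(u_0,V_0)$. By uniqueness,
\[
\bU_\mu(x,x')=(u,\mu V)(\mu x,x')\qquad\text{for }0<x<L/2.
\]
The left-hand side is a smooth function of $\mu$ with values in $L^2_xH^2$. Differentiating at $\mu=1$, we find $x^k\p_x^k\bU\in L^2(0,L/2;H^2)$ for every $k$.

Thus $\bU\in C^\infty((0,L/2);H^j)$ for $j=2$. Suppose this holds for some $j\ge2$. Then $p'$ is smooth, and $B(\bU,\bU)$ is smooth with values in $H^{j-1}$. The Dirichlet problem for $u$, and the Stokes problem for $V$ with $\dv V=-\p_xu$, give the same statement for $j+1$. Replacing $L$ by $L/3$ completes the proof of Theorem \ref{T1}. \qed

\section{The high Reynolds number limit}

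We now prove Theorem \ref{T2}. Let $\bar p$ and $\bar q$ be the pressures of $\bar\bu$, with $\int_D\bar q=0$. The equation for $\bar V$ gives $\nabla\bar q\in H^4$, and Poincar\'e's inequality gives $\p_x\bar q\in H^2$. Extend $\bar\bu$ across $x=0$ and $x=L$ by a reflection of high order. The extension vanishes on the wall, and its axial component is attached on a slightly larger interval. Interpolating with $(d,0)$ by a cutoff in $x$, we obtain a background satisfying \eqref{back}. Fix $\gamma=\gamma_0$, and let $\ep\le\gamma_0^{-2}$.

We look for a solution of \eqref{NSe} with velocity $\bar\bu+\bu$ and pressures $\bar p+\ep^2\bar q+p$ and $\bar q+q$. It suffices that $\bw=(\bu,p,\nabla q)$ satisfy the second line of \eqref{NSe} and
\begin{equation}\label{rem}
\cL\bw=\br-B(\bu,\bu)\quad\text{in }(0,L)\times D,\qquad \br=\bff+\ep^2\big(\p_x^2\bar u-\p_x\bar q,\ \p_x^2\bar V\big).
\end{equation}

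Extend $\br$ to a compactly supported element of $H^2(\R\times D)$. Since $\rho^{-1}\le|\lambda|^{1/3}$, its norm in $\cY$ is bounded by $C\|\br\|_{H^2}$. By Corollary \ref{Clin}, the velocity $\bv$ of $\cL^{-1}\br$ satisfies
\[
\|\bv\|_{E(L)}\le C\big(\ep^2+\|\bff\|_{H^2}\big).
\]
Next, extend the elements of $G(L)$ by even reflection at both ends and a cutoff, apply $\cL^{-1}$, and restrict the velocity to $(0,L)$. This defines an operator $S:G(L)\to E(L)$, bounded uniformly in $\ep$. By Lemma \ref{Lineq}(iii), if $\ep_0$ is small, the map
\[
\bu\mapsto\bv-SB(\bu,\bu)
\]
is a contraction of the ball of radius $2\|\bv\|_{E(L)}$ in $E(L)$. Its fixed point, with the associated pressures, solves \eqref{rem}. Finally, the norm of $E(L)$ controls $\|\bu\|_{L^\infty}+\|\nabla u\|_{L^\infty}$, which gives \eqref{rate}. \qed

\appendix
\section{Some inequalities}

\begin{proof}[Proof of Lemma \ref{Lineq}]
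(i) The first bound is the Cauchy--Schwarz inequality, since $\rho\le2\ell$ for $y<\ell$. Let $r=q-\langle q\rangle$, and fix $z$. As $r$ has mean zero on $(0,\ell)$,
\[
|r(0)|^2\le\ell\int_0^\ell|\p_yq|^2dy\le4\ell^3\int_0^\ell\frac{|\p_yq|^2}{\rho^2}dy.
\]
Integration by parts gives
\[
\int_0^{y_0}\frac{|r|^2}{\rho^4}dy\le\frac{|r(0)|^2}{3\ell^3}+\frac23\int_0^{y_0}\frac{|r||\p_yq|}{\rho^3}dy,
\]
and the second bound follows. If $\langle q\rangle$ has mean zero, Poincar\'e's inequality on the connected curve $\p D$ yields
\[
\|\langle q\rangle\|_{L^2(\p D)}\lesssim\|\langle\p_zq\rangle\|_{L^2(\p D)}\lesssim\ell^{1/2}\|\nabla q\|_*.
\]
Since $\int_0^{y_0}\rho^{-2}dy\le1/\ell$, we get $\|q/\rho\|_{L^2(\cC)}\lesssim\|\nabla q\|_*$. The rest of $D$ is covered by $\|q\|\lesssim\|\nabla q\|+\|q\|_{L^2(\cC)}$.

\smallskip
(ii) The first bound is the second one with $\ell$ fixed. Let $K$ be the quantity in parentheses. Then $\|\varphi\|_{H^2}\lesssim\ell^3K$, and by interpolation
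\[
\|\nabla\varphi\|_{L^\infty}\lesssim\|\varphi\|_{H^{7/3}}\lesssim\ell^2K.
\]
In $\cC$ let $\psi=\p_z\varphi/y=\int_0^1(\p_y\p_z\varphi)(ty,z)dt$. Since $\rho$ increases with $y$, Minkowski's inequality gives
\[
\|\psi/\rho\|\lesssim\|\p_y\p_z\varphi/\rho\|\lesssim\ell^3K,\qquad \|\p_y\psi\|\lesssim\|\p_y^2\p_z\varphi\|\lesssim K.
\]
Also $y\p_y\psi=\p_y\p_z\varphi-\psi$, so $\|\rho\p_y\psi\|\lesssim\ell K$. Therefore
\[
\sup_y\|\psi\|_{L^2_z}^2\lesssim\|\psi\|^2+\|\psi/\rho\|\,\|\rho\p_y\psi\|\lesssim\ell^4K^2.
\]

\smallskip
(iii) Normalize $\|\bu\|_{E(L)}=\|\bu'\|_{E(L)}=1$. Then $|u|/d+|\nabla u|\lesssim1$. The $L^\infty_xH^1$ norms of the $ZV$ control $V$ in $H^2$ away from the wall, and control $V,\p_yV,\p_zV,\p_y\p_zV$ in $L^2(\cC)$. Hence $|V|\lesssim1$.

If $\varphi\in\cP$ vanishes on the wall, the inequalities of Ladyzhenskaya and Hardy give
\begin{equation}\label{L4}
\|\varphi/d\|_{L^4}+\|\nabla\varphi\|_{L^4}\lesssim\|\varphi\|_{L^\infty_xH^1}^{1/2}\|\varphi\|_{L^2_xH^2}^{1/2}\le\|\varphi\|_\cP.
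\end{equation}
This applies to $\theta=\p_xu$ and to $ZV$. In $\cC$ we have $Jv=-\int_0^y(J\theta+\p_zw)dy$. Hardy's inequality in $y$ and the Sobolev inequality in $z$ thus give
\begin{equation}\label{aniso}
\|\p_xv/y\|_{L^2}+\|\p_xV\|_{L^2_{x,y}L^\infty_z}\lesssim\|\p_x\theta\|+\|\p_xV\|+\|\p_xZ_1V\|\lesssim1.
\end{equation}
The same bounds hold for $\bu'$.

Write $B(\bu,\bu')=(f,g)$, with $f=u\theta'+V\cdot\nabla u'$ and $g=u\p_xV'+V\cdot\nabla V'$. The $L^\infty$ bounds show that $f/d$ and $\nabla f$ are bounded in $L^2$. Next,
\[
\p_xf=\theta\theta'+V\cdot\nabla\theta'+u\p_x\theta'+\p_xV\cdot\nabla u'.
\]
After division by $d$, the first two terms are bounded in $L^2$ by \eqref{L4}, and the third by $|u|\lesssim d$. Away from the wall the last term is bounded because $\nabla u'\in L^\infty$. In $\cC$ it equals
\[
\frac{\p_xv}{y}\,\p_yu'+J^{-1}\p_xw\,\frac{\p_zu'}{y},
\]
which is bounded by \eqref{aniso} and the norm of $u'$ in $L^\infty_x\cS$.

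The function $g/d$ is bounded in $L^2$ by $|u|\lesssim d$ and \eqref{L4}. Finally, for $1\le i\le4$,
\[
Z_ig=u\p_xZ_iV'+Z_iV\cdot\nabla V'+V\cdot Z_i\nabla V'+(Z_iu)\p_xV'.
\]
After division by $d$, the first three terms are treated in the same way. For the last term there are three cases. If $i=2,3$, we use $|Z_iu|\lesssim d$. If $i=1$, we use \eqref{aniso} and the norm of $u$ in $L^\infty_x\cS$. If $i=4$, the term equals $\theta Z_4V'$, and \eqref{L4} applies.
\end{proof}

\end{document}
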